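\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,cite}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ind}{\mathbf{I}}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\Lsys}{L_{\mathrm{sys}}}
\newcommand{\Lind}{L_{\mathrm{ind}}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{construction}{Construction}

\title{Concatenated CRT Sequences and the Minimum Period\\ for a Guaranteed Throughput}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Protocol sequences let $M$ unsynchronized users share a collision channel without feedback. The CRT sequences of Shum and Wong guarantee a system throughput close to $1/4$ with period $O(M^{2+\epsilon})$, whereas the capacity is $1/e$. We determine the order of the shortest period for every throughput below capacity. For sequences of equal weight, a worst-case system throughput of $1/e-\delta$ requires, and is attained with, period $\Theta(\delta^{-2}M\log M)$. An explicit construction attains $1/e-o(1)$ with period $M^{1+o(1)}$. If every user must obtain $(1/e-\delta)/M$, the shortest period is $\Theta(M^2)$ for fixed $\delta$. This is attained by explicit sequences, which also allow identification and synchronization without packet headers.
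\end{abstract}

{\it Tags:} Protocol sequences, collision channel without feedback, worst-case throughput, character sums, extractors.

\section{Introduction}

\subsection{Background and Motivation}

Transmitters that have neither feedback nor a common frame clock can share a slotted channel by following periodic zero-one patterns, called protocol sequences. A one means that a packet is sent, and the packet survives when nobody else uses the same slot. The designer has no control over the delay offsets between users. Two figures of merit are therefore the throughput under the worst offsets, and the period over which this throughput is delivered.

Massey and Mathys~\cite{MM85} showed that the total rate of $M$ equal users tends to $1/e$ at best. They attain it with shift-invariant sequences, whose period is necessarily exponential in $M$~\cite{SCSW09}. Wong's wobbling sequences~\cite{Wong07} guarantee about $1/4$ with period $O(M^4)$. Using the Chinese remainder theorem (CRT), Shum and Wong~\cite[Thms.~7, 8]{SW10} obtained $1/4-\delta$ with period $O(M^{2+\epsilon})$, and their bound gives $O(M^2)$ when $\delta$ is fixed. The constant $1/4$ comes from adding up pairwise collisions. At total load $\lambda$, this method yields $\lambda(1-\lambda)$ in place of $\lambda e^{-\lambda}$.

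Further CRT constructions~\cite{SZW10,ZLSW19} guarantee each user one packet in a period of about $2M^2$; see~\cite{SLZM26} for a recent account. Identification and synchronization are studied in~\cite{ZSWS14}. Random coding has been applied to this channel by Bassalygo and Pinsker~\cite{BP83} and by Gy\"orfi and Gy\H{o}ri~\cite{GG05}. In our setting, arguments of that kind give each user throughput $(1/e-\delta)/M$ with period $O(\delta^{-2}M^2\log M)$, but they do not exhibit the sequences. De Marco and Kowalski~\cite{DK25} construct shift-resilient codes of length $O(M^2\log M)$ by a Las Vegas algorithm, again through conditions on pairs of sequences.

In this paper we ask how short the period can be when the throughput is close to $1/e$, and how to construct such sequences.

\subsection{Main Results}

Section~\ref{sec:con} gives two constructions, and Section~\ref{sec:corr} their correlation properties. In both, outer sequences divide the users into small groups of contenders. Inner sequences then make the contenders behave almost independently.

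The consequences for throughput are in Section~\ref{sec:app}. Theorem~\ref{thm:ind} guarantees \emph{every} user $(1/e-\delta)/M$ with period $O(M^2)$ for fixed $\delta$. This raises the constant of~\cite{SW10} to capacity, and the period is shorter than that of random coding by a factor of order $\log M$. Theorem~\ref{thm:sys} gives system throughput $1/e-o(1)$ with period $M^{1+o(1)}$. Both constructions are explicit. Theorem~\ref{thm:sync} shows that the first one needs no packet headers, a setting in which~\cite{SW10} uses period $O(M^3)$.

Section~\ref{sec:min} proves an upper bound on the throughput of arbitrary short sequences. It leads to Theorem~\ref{thm:min}: the minimum period for system throughput $1/e-\delta$ is $\delta^{-2}M\log M$ up to absolute constant factors, throughout the range $M^{-1/5}\le\delta\le1/3$.

\subsection{Definitions and Notations}

We write $\Z_L$ for the integers modulo $L$, $\log$ for the binary logarithm, and $\Ind(\cdot)$ for an indicator. A sequence of period $L$ is identified with its characteristic set, the subset of $\Z_L$ on which it equals one. A construction is \emph{explicit} if a deterministic algorithm outputs it in time polynomial in $M$.

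\begin{definition}
A \emph{sequence set} consists of $M\ge2$ subsets $A_1,\dots,A_M$ of $\Z_L$ with a common size $w\ge1$, the \emph{weight}. Its \emph{duty factor} is $f=w/L$ and its \emph{load} is $\lambda=Mf$. Given offsets $\tau_1,\dots,\tau_M\in\Z_L$, a slot is \emph{successful for user $i$} if it lies in $A_i+\tau_i$ and in no other $A_j+\tau_j$. The fraction of such slots in $\Z_L$ is the \emph{throughput of user $i$}. The sum over all users is the \emph{system throughput}.
\end{definition}

Equal weights are used in~\cite{Wong07,SW10} as well. Without some such condition, a single user could simply be given the whole channel.

\begin{definition}
$\Lsys(M,\theta)$ is the least period of a sequence set whose system throughput is at least $\theta$ for all offsets. $\Lind(M,\theta)$ is the least period of a sequence set in which every user has throughput at least $\theta/M$ for all offsets.
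\end{definition}

Averaging over independent uniform offsets shows that a guaranteed system throughput $\theta$ satisfies
\begin{equation}
\theta\le\lambda(1-f)^{M-1}\le\lambda e^{-\lambda(1-1/M)}. \label{eq:avg}
\end{equation}
In particular $\theta\le 1/e+O(1/M)$.

\section{The Concatenated CRT Construction}\label{sec:con}

\subsection{Concatenation}

Let $G$ be a cyclic group whose order is coprime to $n$, and let $L=|G|n$. By the CRT we identify $\Z_L$ with $G\oplus\Z_n$. This way of combining an outer and an inner code goes back to~\cite{NGM92}.

\begin{definition}
Fix \emph{inner sequences} $D_1,\dots,D_T\subseteq\Z_n$. A \emph{cell} is a pair $(x,c)$ with \emph{position} $x\in G$ and \emph{label} $c\in\{1,\dots,T\}$. A user who owns a collection of cells is assigned the union of the sets $\{x\}\times D_c$ over these cells.
\end{definition}

An offset $\tau=(\xi,\sigma)\in G\oplus\Z_n$ moves the cell to position $x+\xi$ and replaces $D_c$ by $D_c+\sigma$. We say that the cell then \emph{carries} the pair $(c,\sigma)$.

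\subsection{The inner sequences}

We use power residues of polynomial values, a familiar source of pseudo-random sequences~\cite{GMS04}.

\begin{construction}\label{con:inner}
Let $0<\epsilon\le1/2$, and let $r\ge1/\epsilon$ and $T\ge2$ be integers. Let $\ell$ be the least odd positive integer with $2^{\ell+1}/(\ell+1)!\le\epsilon/2$, and put
\[
d_0=3+\lceil\log T\rceil,\qquad Q=\big(16d_0r^2(2r)^\ell\big)^2 .
\]
Let $n$ be the least prime congruent to $1$ modulo $Q$. Let $d$ be the least integer with $n^{d-2}\ge T$, so that $3\le d\le d_0$. Take distinct monic irreducible polynomials $P_1,\dots,P_T\in\Z_n[y]$ of degree $d$ in which the coefficient of $y^{d-1}$ is zero. Put
\[
R(P)=\{y\in\Z_n:\ P(y)\text{ is an $r$th power}\}.
\]
Let $D_c$ consist of the first $v$ elements of $R(P_c)$, where $v=\min_c|R(P_c)|$.
\end{construction}

There are enough polynomials. Indeed, since $d<n$, every monic irreducible polynomial of degree $d$ is \emph{uniquely} of the form $P(y-\sigma)$ with $\sigma\in\Z_n$ and $P$ having no term $y^{d-1}$. There are at least $(n^d-2n^{d/2})/d\ge n^d/(2d)$ monic irreducible polynomials of degree $d$. Hence at least $n^{d-1}/(2d)\ge T$ of them are admissible.

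Only $n^{d-1}<n^2T$ candidates need to be tested, so the construction takes time polynomial in $n$ and $T$. By Linnik's theorem~\cite[Ch.~18]{IK04}, the least prime congruent to $1$ modulo $Q$ is at most $Q^{O(1)}$. As $\ell=O(\log(1/\epsilon))$, we have
\begin{equation}
r<n\le(r\log T)^{O(\log(1/\epsilon))}. \label{eq:n}
\end{equation}

\subsection{Sequences of quadratic period}

The positions in the next construction form the multi-rate CRT sequences of~\cite[Sec.~VI-A]{SW10}. The labels are chosen so that their number does not depend on $M$.

\begin{construction}\label{con:quad}
Given an integer $r\ge2$, apply Construction~\ref{con:inner} with $\epsilon=1/r$ and $T=2r^4$. Regard the labels as integer triples in $[0,r^2)\times[0,2r)\times[0,r)$. For $M>n$, choose primes $p$ and $q$ with $M\le p\le2M$ and $rp\le q\le2rp$. Put
\[
G=\Z_p\oplus\Z_q,\qquad s=\lfloor rp/M\rfloor,\qquad \kappa(t)=\big\lfloor r\,(t^2\bmod q)/q\big\rfloor .
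\]
For $0\le a<s$ and $0\le t<q$, user $g\in\{1,\dots,M\}$ owns a cell with
\[
\text{position }(gt+a,\ t),\qquad\text{label }(g\bmod r^2,\ a,\ \kappa(t)).
\]
\end{construction}

The primes $n,p,q$ are distinct, and $s\le\min(2r,p)$. The $sq$ cells of a user thus have distinct positions. The weight is $sqv$ and the period is $L=pqn\le8rnM^2$.

\subsection{Sequences of almost linear period}

Here the positions come from randomness extractors, which are related to the tools used for synchronous selectors in~\cite{Indyk02}. Distance between probability distributions always means total variation distance.

\begin{lemma}[Guruswami, Umans and Vadhan {\cite[Thm.~1.5]{GUV09}}]\label{lem:guv}
For positive integers $m$ and $N\ge2m$, and for $\epsilon>0$, there is a polynomial-time computable map $E:\{0,1\}^N\times\{0,1\}^{k}\to\{0,\dots,2^m-1\}$, with $k=O(\log N+\log(1/\epsilon))$, having the following property. If $X$ takes no value with probability above $2^{-2m}$, and the seed $Y$ is uniform and independent of $X$, then $E(X,Y)$ is within distance $\epsilon$ of uniform.
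\end{lemma}

\begin{construction}\label{con:lin}
For large $M$, put $N=\lceil\log M\rceil$, $\epsilon=N^{-2}$, $b=\lfloor\log(\epsilon M)\rfloor$ and $b_0=0$. As long as $b-b_{j-1}\ge3$, define
\[
m_j=\lfloor(b-b_{j-1})/3\rfloor,\qquad b_j=b_{j-1}+m_j .
\]
This stops after $J=O(\log N)$ steps. Let $G=\Z_{L_0}$ with $L_0=2^{b_J}$, so that $\epsilon M/8\le L_0\le\epsilon M$.

Represent users by distinct $N$-bit strings. Let $E_j$ be the map of Lemma~\ref{lem:guv} with $m=m_j$, and let $\set Y$ be the product of the $J$ seed sets. Apply Construction~\ref{con:inner} with this $\epsilon$, with $T=M|\set Y|$ and with $r=\lceil T/L_0\rceil$. For each $y=(y_1,\dots,y_J)\in\set Y$, user $i$ owns a cell with label $(i,y)$ and position
\[
F_i(y)=\sum_{j=1}^J2^{b_{j-1}}E_j(i,y_j).
\]
Finally, delete ones from the resulting sequences until each has the weight of the lightest.
\end{construction}

We have $|\set Y|=2^{O(\log^2N)}$ and $|\set Y|/\epsilon\le r\le 8|\set Y|/\epsilon+1$. By~\eqref{eq:n},
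\begin{equation}
n=2^{O(\log^3N)},\qquad L=L_0n\le M\cdot2^{O((\log\log M)^3)}. \label{eq:Llin}
\end{equation}
Since $n$ and $T$ are polynomially bounded in $M$, Constructions~\ref{con:quad} and~\ref{con:lin} are explicit.

\section{Correlation Properties}\label{sec:corr}

\subsection{The inner sequences}

The first theorem says that $k$ interferers leave an inner sequence about as many slots as independent random sequences of density $1/r$ would.

\begin{theorem}\label{thm:inner}
In Construction~\ref{con:inner}, $v\le(1+\epsilon)n/r$. Suppose that each of the pairs $(c_1,\sigma_1),\dots,(c_k,\sigma_k)$ differs from $(c_0,\sigma_0)$, and let
\[
\nu=\Big|(D_{c_0}+\sigma_0)\setminus\bigcup_{j=1}^k(D_{c_j}+\sigma_j)\Big| .
\]
Then
\begin{align}
\nu&\ge\frac nr\big(e^{-k/r}-2\epsilon\big)&&\text{for }0\le k\le2r, \label{eq:exp}\\
\nu&\ge\frac nr\Big(\frac{2-k/r}{e}-2\epsilon\Big)&&\text{for all }k\ge0. \label{eq:lin}
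\end{align}
\end{theorem}

The proof is in Appendix~\ref{app:inner}.

\subsection{The concatenated sequences}

The bound~\eqref{eq:lin} is linear in $k$. We therefore need only the \emph{mean} number of contenders, and this is controlled by pairwise correlations of the outer sequences.

\begin{theorem}\label{thm:quad}
In Construction~\ref{con:quad}, let $g$ be a user and $\set H$ a set of users with offsets $\tau_h$, $h\in\set H$. If $g\in\set H$, assume $\tau_g\ne0$. Then
\[
\Big|A_g\setminus\bigcup_{h\in\set H}(A_h+\tau_h)\Big|\ge\Big(\frac{2-|\set H|/M}{e}-\frac9r\Big)\frac LM .
\]
\end{theorem}

\begin{proof}
Write $\tau_h=(\xi_h,\sigma_h)$ and $\xi_h=(\xi_h',\xi_h'')$, with $0\le\xi_h''<q$. Let $B_h\subseteq G$ be the set of positions of user $h$. Choose $x=(gt+a,t)$ uniformly in $B_g$, and let $c$ be the label of user $g$ there. Let $k(x)$ be the number of $h\in\set H$ with $x\in B_h+\xi_h$.

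For $h\ne g$, we have $x\in B_h+\xi_h$ exactly when
\[
gt+a\equiv h\cdot\big((t-\xi_h'')\bmod q\big)+a'+\xi_h'\pmod p
\]
for some $0\le a'<s$. Fix $a$ and $a'$. On each of the intervals $0\le t<\xi_h''$ and $\xi_h''\le t<q$, the congruence determines $t$ modulo $p$. So it has at most $q/p+2$ solutions, as in~\cite[Thm.~3]{SW10}. Hence
\begin{equation}
\Pr[x\in B_h+\xi_h]\le\frac{s^2(q/p+2)}{sq}=\frac sp\Big(1+\frac{2p}{q}\Big)\le\frac{r+2}{M}. \label{eq:pair}
\end{equation}
Allowing one more contender for $h=g$, we get $\Ex[k(x)]\le r|\set H|/M+3$.

Call $x$ \emph{bad} if one of the $k(x)$ shifted cells at $x$ carries the pair $(c,0)$. A user $h\ne g$ can cause this only if $h\equiv g\pmod{r^2}$. There are at most $M/r^2$ such users, so by~\eqref{eq:pair} they make $x$ bad with probability at most $2/r$.

The shifted copy of user $g$ can cause it only if $\sigma_g=0$, in which case $\xi_g\ne0$. If $\xi_g''=0$, a cell moved to $x$ has a different value of $a$, and hence a different label. If $\xi_g''\ne0$, equal labels require $\kappa(t)=\kappa(t-\xi_g'')$. Then $2\xi_g''t-(\xi_g'')^2$ is congruent modulo the odd prime $q$ to an integer of absolute value below $q/r$. This holds for at most $2q/r+1\le3q/r$ values of $t$. Altogether, $x$ is bad with probability at most $5/r$.

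By~\eqref{eq:lin}, the number of uncovered elements of $\{x\}\times D_c$ is at least
\[
\frac nr\Big(\frac{2-k(x)/r}{e}-\frac2r-\Ind(x\text{ is bad})\Big),
\]
the expression being negative when $x$ is bad. Put $\alpha=(2-|\set H|/M)/e\le2/e$. Summing over $x$ gives at least $(sqn/r)(\alpha-8.2/r)$ uncovered elements. We may assume $\alpha>9/r$. Since $sqn/r\ge(1-1/r)L/M$, the theorem follows.
\end{proof}

Construction~\ref{con:lin} has a different property: its cells remain evenly spread under all offsets.

\begin{theorem}\label{thm:spread}
In Construction~\ref{con:lin}, let $\xi_1,\dots,\xi_M\in\Z_{L_0}$ be arbitrary, and let $k(x)$ be the number of pairs $(i,y)$ with $F_i(y)+\xi_i=x$. Then
\[
\sum_{x\in\Z_{L_0}}\big|k(x)-T/L_0\big|\le4J\epsilon T .
\]
\end{theorem}

The proof is in Appendix~\ref{app:spread}.

\section{Application to the Collision Channel without Feedback}\label{sec:app}

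\subsection{Permanent User Activity}

In this subsection all $M$ users transmit at all times.

\begin{theorem}\label{thm:ind}
For $0<\delta<1/e$ there is a constant $C(\delta)=2^{O(\log^2(1/\delta))}$ with the following property. For every $M>C(\delta)$ there is an explicit sequence set of period at most $C(\delta)M^2$ in which each user has throughput at least $(1/e-\delta)/M$, for all offsets.
\end{theorem}

\begin{proof}
Use Construction~\ref{con:quad} with $r=\lceil9/\delta\rceil$, and put $C(\delta)=8rn$. Its size follows from~\eqref{eq:n}. Given a user $g$, shift time so that its offset is zero, and apply Theorem~\ref{thm:quad} with $\set H$ the set of all other users.
\end{proof}

A much shorter period suffices if only the total throughput is to be guaranteed.

\begin{theorem}\label{thm:sys}
For all large $M$, Construction~\ref{con:lin} gives an explicit sequence set of period at most $M\cdot2^{O((\log\log M)^3)}$ whose system throughput is at least $1/e-O(1/\log M)$, for all offsets.
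\end{theorem}

\begin{proof}
The period is bounded in~\eqref{eq:Llin}. Fix the offsets, and first consider the sequences before the final deletions. Let $k(x)$ be as in Theorem~\ref{thm:spread} and put $z=k(x)/r$. All cells have distinct labels, so~\eqref{eq:lin} applies to each of the $k(x)$ cells at $x$. A slot covered by exactly one cell is successful. The fraction of successful slots in $\{x\}\times\Z_n$ is thus at least
\[
\max\Big\{0,\ \frac{z(2-z)}e-2\epsilon z\Big\}\ \ge\ \frac{1-|z-1|}{e}-2\epsilon z .
\]
Here we used $z(2-z)=1-(z-1)^2$ when $|z-1|\le1$; otherwise the right side is negative. Averaged over $x$, the value of $z$ is at most $1$. By Theorem~\ref{thm:spread}, the average of $|z-1|$ is at most $4J\epsilon+1/r$. The system throughput is therefore at least $1/e-O(J\epsilon)$.

A user owns $|\set Y|\le\epsilon r$ cells. By Theorem~\ref{thm:inner}, with~\eqref{eq:exp} applied to these cells alone, its weight lies between $(1-3\epsilon)|\set Y|n/r$ and $(1+\epsilon)|\set Y|n/r$. So at most $4\epsilon Tn/r\le4\epsilon L$ ones are deleted in total. Each deletion destroys at most one successful slot. As $J\epsilon=O(1/\log M)$, the proof is complete.
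\end{proof}

\subsection{Partial User Activity without Header}

Now let users transmit in \emph{sessions}. A session starts at an arbitrary slot and consists of a whole number of periods. Two sessions of the same user are separated by at least $L$ slots. Following~\cite{SW10}, we say that the channel activity is \emph{matched} to user $g$ at time $t_0$ if none of the slots $t_0+t$, for $t\in A_g\subseteq\{0,\dots,L-1\}$, is idle.

\begin{theorem}\label{thm:sync}
With the sequences of Theorem~\ref{thm:ind}, the channel activity is matched to user $g$ at time $t_0$ if and only if user $g$ begins a period at $t_0$. In each of its periods, an active user has at least $(1/e-\delta)L/M$ successful slots. Both statements hold however many of the $M$ users are active.
\end{theorem}

\begin{proof}
Identify the window $t_0,\dots,t_0+L-1$ with $\Z_L$ by subtracting $t_0$. Let $\set H$ be the set of users active somewhere in it. The window meets only one session of each $h\in\set H$, so the transmissions of $h$ lie in a single translate $A_h+\tau_h$.

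If user $g$ begins a period at $t_0$, there is clearly a match, and Theorem~\ref{thm:quad} applied to $\set H\setminus\{g\}$ gives the number of successful slots. If not, then $g\notin\set H$ or $\tau_g\ne0$. Theorem~\ref{thm:quad} applied to $\set H$ then gives an idle slot in $A_g$, so there is no match.
\end{proof}

The receiver thus recovers every user's schedule, and with it the sender of every successful packet, from the idle slots alone. The corresponding result in~\cite[Thms.~9, 10]{SW10} has period $O(M^3)$ and throughput $1/4$, and lets about half of the users be active at once.

\section{The Minimum Period}\label{sec:min}

We now turn to arbitrary sequence sets. The next theorem shows that when the weight is small, some offsets give a throughput well below $1/e$.

\begin{theorem}\label{thm:conv}
For any sequence set with load $\lambda\ge1/2$ and any $0\le\gamma\le1$, there are offsets for which the system throughput is at most
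\[
\frac1e-\frac{\gamma}{16}+8\lambda\eta,\qquad\text{where }\eta=\frac{w}{\sqrt L}\,e^{\gamma^2w/4}.
\]
\end{theorem}

The proof is in Appendix~\ref{app:conv}. Far from capacity we use instead a result of Alon, Bukh and Sudakov~\cite[Thm.~1.3]{ABS09}: for large $L$, some subset of $\Z_L$ of size at most $72L^{1-1/w}$ contains a translate of every $w$-element subset.

\begin{theorem}\label{thm:min}\
\begin{enumerate}
\item There are absolute constants $c>0$ and $M_0$ such that, for $M\ge M_0$ and $M^{-1/5}\le\delta\le1/3$,
\[
c\,\frac{M\ln M}{\delta^2}\le\Lsys\Big(M,\frac1e-\delta\Big)\le2\,\frac{M\ln M}{\delta^2}.
\]
\item For every fixed $0<\theta<1/e$, as $M\to\infty$,
\[
\Lsys(M,\theta)=\Theta(M\log M),\qquad\Lind(M,\theta)=\Theta(M^2).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Upper bounds.} The bound on $\Lind$ is Theorem~\ref{thm:ind}. For $\Lsys$ we use a standard union bound, applied to the total throughput. Let $w=\lfloor2\delta^{-2}\ln M\rfloor$ and $L=Mw$. For large $M$ and $\delta$ in the stated range, $\delta^2w\ge\ln(L+1)$.

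Let each of the $ML$ bits be one with probability $1/M$, independently. For fixed offsets, the $L$ slots are successful independently, each with probability $(1-1/M)^{M-1}\ge1/e$. By Hoeffding's inequality, the probability that some choice of offsets gives throughput below $1/e-\delta$ is at most
\[
L^Me^{-2\delta^2L}<(L+1)^{-M}.
\]
The most likely weight of a sequence is $w$, so all weights equal $w$ with probability at least $(L+1)^{-M}$. Hence some outcome has equal weights and the required throughput. By monotonicity in $\theta$, this also gives the upper bound in part~2.

\emph{Lower bounds for fixed $\theta$.} Consider a sequence set that guarantees system throughput $\theta>0$. By~\eqref{eq:avg}, $\theta\le\lambda e^{-\lambda/2}\le8/\lambda$. Thus
\begin{equation}
\lambda\le8/\theta,\qquad L=Mw/\lambda\ge\theta Mw/8. \label{eq:Lw}
\end{equation}
Shifting all sequences into the set of~\cite{ABS09} shows that $\theta\le72L^{-1/w}$. Since $L\ge\theta M/8$, we get
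\[
w\ge\frac{\ln(\theta M/8)}{\ln(72/\theta)} ,
\]
and~\eqref{eq:Lw} gives $L=\Omega(M\log M)$. If every user is guaranteed positive throughput, then $w\ge M$, as is well known: otherwise each packet of user~1 could be blocked by a different user. Then~\eqref{eq:Lw} gives $L\ge\theta M^2/8$. This proves part~2. Taking $\theta=1/e-1/3$ also proves the lower bound of part~1 for $1/32\le\delta\le1/3$.

\emph{Lower bound near capacity.} Let $M^{-1/5}\le\delta\le1/32$ and $\theta=1/e-\delta>1/3$. Then $\lambda\le24$ by~\eqref{eq:Lw}. Also $\lambda\ge1/2$ for large $M$, by~\eqref{eq:avg} and $\frac12e^{-1/2}<1/3$. Suppose that $w\le(\ln M)/(3000\delta^2)$, and take $\gamma=32\delta$. Then
\[
e^{\gamma^2w/4}\le M^{0.09},\qquad\frac w{\sqrt L}=\sqrt{\frac{\lambda w}{M}}\le\frac1\delta\sqrt{\frac{\ln M}{M}} .
\]
Theorem~\ref{thm:conv} now gives $\delta^2\le192M^{-0.41}\sqrt{\ln M}$. For large $M$ this contradicts $\delta^2\ge M^{-0.4}$. Hence $w>(\ln M)/(3000\delta^2)$, and $L\ge Mw/24$ completes the proof.
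\end{proof}

\section{Comparison with Other Protocol Sequences}

Table~\ref{tab} lists the guarantees for fixed $\delta$. By~\eqref{eq:avg}, the constant $1/e$ cannot be increased. By Theorem~\ref{thm:min}, the periods $O(M^2)$ and $O(M\log M)$ have the best possible order for their respective guarantees. In particular, raising the throughput from $1/4$ to $1/e-\delta$ costs only a constant factor in the period.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|c|}\hline
&Period&System throughput&Guarantee for each user&Explicit\\\hline\hline
Shift-invariant~\cite{MM85,SCSW09}&exponential&$\ge1/e$&yes&closed form\\\hline
Wobbling~\cite{Wong07}&$O(M^4)$&about $1/4$&yes&yes\\\hline
CRT~\cite{SW10}&$O(M^2)$&$1/4-\delta$&yes&yes\\\hline
Random coding, cf.~\cite{BP83,GG05}&$O(M^2\log M)$&$1/e-\delta$&yes&no\\\hline\hline
Theorem~\ref{thm:ind}&$O(M^2)$&$1/e-\delta$&yes&yes\\\hline
Theorem~\ref{thm:sys}&$M^{1+o(1)}$&$1/e-o(1)$&no&yes\\\hline
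Theorem~\ref{thm:min}&$O(M\log M)$&$1/e-\delta$&no&no\\\hline
\end{tabular}
\caption{Period and Worst-Case Throughput for $M$ Users}\label{tab}
\end{table}

\section{Conclusion}

Any throughput below $1/e$ can be guaranteed to the system within $\Theta(M\log M)$ slots, and to all users in equal shares within $\Theta(M^2)$ slots. The results are asymptotic, and the constants in the explicit constructions are large. Two questions remain open here: an explicit construction with period $O(M\log M)$, and the true dependence of $\Lind(M,1/e-\delta)$ on $\delta$.

\appendices

\section{Proof of Theorem~\ref{thm:inner}}\label{app:inner}

As $r$ divides $n-1$, the field $\Z_n$ has a multiplicative character $\chi$ of order $r$. Weil's bound~\cite[Thm.~5.41]{LN97} implies that $|\sum_y\chi(P(y))|\le(\deg P-1)\sqrt n$ for every monic $P$ of positive degree that is not an $r$th power of a polynomial.

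Let $S_1,\dots,S_j$ be distinct monic irreducible polynomials of degree $d$. They have no roots in $\Z_n$, so the indicator of $R(S_i)$ is $\frac1r\sum_{a=0}^{r-1}\chi(S_i(y))^a$. Multiply these indicators and sum over $y$. The term with all exponents zero contributes $n/r^j$. Every other term involves a product $\prod_i S_i^{a_i}$ that is not an $r$th power. The cited theorem allows $\deg P$ to be replaced by the number of distinct roots of $P$ in its splitting field, which here is at most $jd$. Hence
\begin{equation}
\Big|\,|R(S_1)\cap\dots\cap R(S_j)|-n/r^j\Big|\le jd\sqrt n. \label{eq:weil}
\end{equation}
The choice of $Q$ ensures that
\begin{equation}
8d(2r)^\ell\sqrt n\le\frac{n}{2r^2}\le\frac{\epsilon n}{2r}. \label{eq:small}
\end{equation}
With $j=1$, these give $v\le(1+\epsilon)n/r$ and $|R(P_c)\setminus D_c|\le2d\sqrt n$.

Let $k\le2r$. The right side of~\eqref{eq:exp} decreases with $k$, so we may discard repeated pairs. The polynomials $S_j(y)=P_{c_j}(y-\sigma_j)$, $0\le j\le k$, are then distinct, and $R(S_j)=R(P_{c_j})+\sigma_j$. Truncating inclusion-exclusion at the odd level $\ell$ gives a lower bound on $|R(S_0)\setminus\bigcup_{j\ge1}R(S_j)|$. By~\eqref{eq:weil},
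\[
\nu\ge\frac nr\sum_{j=0}^{\ell}\binom kj\Big(-\frac1r\Big)^j-d\sqrt n\sum_{j=0}^{\ell}(j+1)\binom kj-2d\sqrt n .
\]
The second sum is at most $(2r)^\ell\sum_j(j+1)/j!\le6(2r)^\ell$. By~\eqref{eq:small}, the two subtracted terms total at most $\epsilon n/(2r)$.

Truncating the expansion of $(1-1/r)^k$ at the even level $\ell+1$ gives an upper bound on it. The first sum is therefore at least
\[
\Big(1-\frac1r\Big)^k-\frac{2^{\ell+1}}{(\ell+1)!}\ \ge\ e^{-k/r}-\frac{k}{2r^2}-\frac\epsilon2\ \ge\ e^{-k/r}-\frac{3\epsilon}2 ,
\]
where we used $0\le e^{-1/r}-(1-1/r)\le1/(2r^2)$. This proves~\eqref{eq:exp}. For $k\le2r$, \eqref{eq:lin} follows from $e^{-z}\ge(2-z)/e$. For $k>2r$ its right side is negative. \qed

\section{Proof of Theorem~\ref{thm:spread}}\label{app:spread}

Extracting repeatedly from one source is an idea of Wigderson and Zuckerman~\cite{WZ99}. The additional difficulty here is that the offset is an arbitrary function of the source. We handle it by conditioning, in each round, only on the low-order bits of the shifted sum.

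Let $I$ be a uniform user and $Y_1,\dots,Y_J$ uniform seeds, all independent. Put $X_0=0$ and, for $1\le j\le J$,
\[
V_j=\Big(\xi_I+\sum_{h<j}2^{b_{h-1}}E_h(I,Y_h)\Big)\bmod2^{b_j},\qquad
X_j=\big(V_j+2^{b_{j-1}}E_j(I,Y_j)\big)\bmod2^{b_j}.
\]
Then $V_j\bmod2^{b_{j-1}}=X_{j-1}$. We show by induction that $X_j$ is within distance $2j\epsilon$ of uniform on $\Z_{2^{b_j}}$. This is trivial for $j=0$.

The values of $V_j$ having probability below $\epsilon2^{-b_j}$ have total probability at most $\epsilon$. Conditioned on any other value, $I$ takes each value with probability at most
\[
\frac{2^{b_j}}{\epsilon M}\le2^{b_j-b}\le2^{-2m_j}.
\]
The seed $Y_j$ is independent of $(I,V_j)$. By Lemma~\ref{lem:guv}, the pair $(V_j,E_j(I,Y_j))$ is within distance $2\epsilon$ of $(V_j,U)$, where $U$ is uniform on $\{0,\dots,2^{m_j}-1\}$ and independent of $V_j$.

Thus $X_j$ is within distance $2\epsilon$ of $(V_j+2^{b_{j-1}}U)\bmod2^{b_j}$. This variable has the same law as $X_{j-1}+2^{b_{j-1}}U$, whose distance from uniform equals that of $X_{j-1}$. The induction is complete. Since $\Pr[X_J=x]=k(x)/T$, the theorem follows. \qed

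\section{Proof of Theorem~\ref{thm:conv}}\label{app:conv}

We may assume $\eta\le1$, since otherwise the bound exceeds one. Put $\rho=w^2/L$ and $K=\lfloor1/(2f)\rfloor$. Then $K\le M$ and
\begin{equation}
f\le\rho\le\rho e^{\gamma^2w/2}=\eta^2\le\eta,\qquad \tfrac12-f<Kf\le\tfrac12,\qquad K\rho\le w/2. \label{eq:par}
\end{equation}
Call users $1,\dots,K$ \emph{leaders} and the others \emph{followers}. We choose the offsets at random, with each follower biased towards meeting many leaders.

The leaders receive independent uniform offsets $\tau_j$. For a follower $i$, a leader $j$ and $\sigma\in\Z_L$, let $X_{ij}(\sigma)$ indicate that $A_i+\sigma$ meets $A_j+\tau_j$. Its mean is $\rho_{ij}=|A_i-A_j|/L\le\rho$, where $A_i-A_j$ is the set of differences. Define
\[
V_{ij}(\sigma)=\frac{1+\gamma X_{ij}(\sigma)}{1+\gamma\rho_{ij}},\qquad
W_i(\sigma)=\prod_{j=1}^KV_{ij}(\sigma),\qquad
Z_i=\frac1L\sum_\sigma W_i(\sigma).
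\]
The factors of $W_i(\sigma)$ are independent and have mean one. Given the leaders' offsets, the followers choose theirs independently, follower $i$ taking $\sigma$ with probability $W_i(\sigma)/(LZ_i)$.

The joint law of the offsets is invariant under a common translation. The expected system throughput therefore equals the probability $P$ that slot $0$ is successful, and it suffices to bound $P$.

\medskip\noindent{\bf Step 1: Second moments.}
We claim that
\begin{equation}
\Ex[W_i(\sigma)^2]\le e^{\gamma^2w/2},\qquad\Ex|Z_i-1|\le\eta. \label{eq:mom}
\end{equation}
Fix $i$, and put $\pi_j=\Ex[X_{ij}(\sigma)X_{ij}(\sigma')]$ and $S=\sum_j\pi_j\le w/2$. Then
\[
\Ex[W_i(\sigma)W_i(\sigma')]=\prod_j\Big(1+\frac{\gamma^2(\pi_j-\rho_{ij}^2)}{(1+\gamma\rho_{ij})^2}\Big)\le e^{\gamma^2S},
\]
which gives the first claim. For every $\tau_j$, the average of $X_{ij}(\sigma)$ over $\sigma$ is $\rho_{ij}$. So the average of $S$ over $(\sigma,\sigma')$ is $\sum_j\rho_{ij}^2\le\rho w/2$. By convexity, $e^{\gamma^2S}\le1+(2S/w)e^{\gamma^2w/2}$. Averaging gives $\Ex[Z_i^2]\le1+\eta^2$. As $\Ex[Z_i]=1$, the second claim follows.

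\medskip\noindent{\bf Step 2: Poisson approximation.}
Put
\[
u_i(t)=\frac1L\sum_{\sigma\in t-A_i}W_i(\sigma),\qquad p_i(t)=\frac{u_i(t)}{Z_i},\qquad U=\sum_{i>K}u_i(0).
\]
Given the leaders' offsets, follower $i$ transmits in slot $t$ with probability $p_i(t)$. As $\sum_tp_i(t)=w$, we have $\sum_t|p_i(t)-u_i(t)|=w|1-Z_i|$. Translation invariance and~\eqref{eq:mom} give $\Ex|p_i(0)-u_i(0)|\le f\eta$. Moreover $u_i(0)/f$ is an average of $w$ values of $W_i$, so $\Ex[u_i(0)^2]\le f^2e^{\gamma^2w/2}\le f\eta$.

A Bernoulli variable of mean $p$ is within distance $|p-u|+u^2$ of a Poisson variable of mean $u$. These distances are subadditive over independent summands. Hence the conditional law of the number of followers in slot $0$ is close to Poisson with mean $U$, the expected distance being at most $2\lambda\eta$.

Let $B_j$ be the event that leader $j$ transmits in slot $0$. Let $C_j$ be the event that no leader other than $j$ does, and $C$ the event that no leader does. Then
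\begin{equation}
P\le\Ex\big[\Ind(C)\,Ue^{-U}\big]+\sum_{j=1}^K\Ex\big[\Ind(B_j\cap C_j)\,e^{-U}\big]+2\lambda\eta. \label{eq:P}
\end{equation}

\medskip\noindent{\bf Step 3: The effect of one leader.}
Define $U_j$ like $U$, but with the factor $V_{ij}(\sigma)$ omitted from every $W_i(\sigma)$. Then $U_j$ and $C_j$ are jointly independent of $\tau_j$. Since $\Ex|V_{ij}(\sigma)-1|\le2\rho$,
\[
\Ex[U_j]\le\lambda,\qquad\Ex|U-U_j|\le2\lambda\rho .
\]
Suppose that $B_j$ occurs. For every $\sigma\in-A_i$, both $A_i+\sigma$ and $A_j+\tau_j$ contain $0$, and so
\[
V_{ij}(\sigma)=\frac{1+\gamma}{1+\gamma\rho_{ij}}\ge1+\gamma-2\rho .
\]
Thus $U\ge(1+\gamma-2\rho)U_j$. The function $e^{-u}$ is decreasing and $1$-Lipschitz for $u\ge0$, so on $B_j$ we have $e^{-U}\le e^{-(1+\gamma)U_j}+2\rho U_j$. Using $\Pr[B_j]=f$ and independence, and then $C_j\subseteq C\cup B_j$, we obtain
\begin{align*}
\Ex\big[\Ind(B_j\cap C_j)e^{-U}\big]
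&\le f\Big(\Ex\big[\Ind(C_j)e^{-(1+\gamma)U_j}\big]+2\lambda\rho\Big)\\
&\le f\Big(\Ex\big[\Ind(C)e^{-(1+\gamma)U}\big]+f+6\lambda\rho\Big).
\end{align*}
Substituting into~\eqref{eq:P} and using $Kf\le1/2$ gives
\begin{equation}
P\le\Pr[C]\cdot\max_{u\ge0}\Big(ue^{-u}+\tfrac12e^{-(1+\gamma)u}\Big)+\frac f2+3\lambda\rho+2\lambda\eta. \label{eq:P2}
\end{equation}
Taking the maximum over $u$ means that nothing needs to be known about the law of $U$.

\medskip\noindent{\bf Step 4: The maximum.}
By convexity in $\gamma$,
\[
ue^{-u}+\tfrac12e^{-(1+\gamma)u}\le(1-\gamma)\big(u+\tfrac12\big)e^{-u}+\gamma\big(ue^{-u}+\tfrac12e^{-2u}\big)\le(1-\gamma)e^{-1/2}+\frac\gamma2 .
\]
Indeed, $(u+\frac12)e^{-u}$ is largest at $u=1/2$, and $ue^{-u}+\frac12e^{-2u}$ has derivative $e^{-u}(1-u-e^{-u})\le0$. Also $\Pr[C]\le e^{-Kf}\le e^{-1/2}+f$. Therefore~\eqref{eq:P2} yields
\[
P\le\frac1e-\gamma\Big(\frac1e-\frac1{2\sqrt e}\Big)+\frac{3f}2+3\lambda\rho+2\lambda\eta .
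\]
The quantity in parentheses is $0.0646\ldots>1/16$. By~\eqref{eq:par} and $\lambda\ge1/2$, the last three terms total at most $8\lambda\eta$. \qed

\end{document}
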